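# The Osgood threshold for slightly supercritical SQG-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study SQG-type equations in which the velocity is strengthened by a multiplier $m$ and the dissipation has kernel at least $k(|z|)|z|^{-2}$. We prove global regularity under the condition $\int_0^1 k(r)/m(1/r)\,dr=\infty$, with explicit gradient bounds and smoothing from $L^2$ data. For logarithmic modifications this gives the whole endpoint line $\alpha_1+\alpha_2=1$. The theorem covers a class of incompressible velocity laws defined by symbol bounds, and in that class it is optimal. We construct a Hamiltonian law in the class for which smooth solutions blow up whenever the integral converges. The same law attains the growth rates in our logarithmic gradient bounds.

## 1. Introduction

Consider on $\mathbb R^2$ the equation
$$\partial_t\theta+u\cdot\nabla\theta+\mathcal L\theta=0,\qquad u=T\theta,\qquad \theta(0)=\theta_0. \tag{1}$$
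With $\Lambda=(-\Delta)^{1/2}$ and $\alpha_1,\alpha_2\ge0$, the main example is
$$\mathcal L=\Lambda\log^{-\alpha_1}(10+\Lambda),\qquad T=\nabla^\perp\Lambda^{-1}\log^{\alpha_2}(10+\Lambda),\qquad \alpha:=\alpha_1+\alpha_2. \tag{2}$$

### Previous results

Global regularity for $\alpha=0$ is due to Kiselev–Nazarov–Volberg [KNV] and Caffarelli–Vasseur [CaV]. Miao–Xue [MX1] treated the critical modified SQG family.

For the standard SQG velocity, Dabkowski–Kiselev–Silvestre–Vicol [DKSV] proved global regularity when $\int_0^1k=\infty$. This covers $\alpha_1\le1$, $\alpha_2=0$. They showed that the condition is sharp for the compressible Burgers equation. Miao–Xue [MX2] obtained smoothing of vanishing viscosity solutions for logarithmically weakened dissipation.

For pure power dissipation, supercritical velocities were treated in [DKV], and logarithmic ones by Xue–Zheng [XZ] and Lazar–Xue [LX]. We therefore regard both corners $(\alpha_1,\alpha_2)=(1,0)$ and $(0,1)$ as known.

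When both terms are modified, the best result I know is Choi's [C]. It gives global regularity for $\alpha<1$. For data of fixed profile and large amplitude $A$, it bounds the gradient by $\exp(CA^\gamma)$ for each $\gamma>1/(1-\alpha)$.

### Setting

Let $m:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing, and let $k:(0,1]\to(0,\infty)$ be continuous. Put
$$M(r)=m(1/r),\qquad q(r)=k(r)/M(r).$$

**(H)** There are $0<a<b<1$ and $C_0$ such that, for $0<r\le s\le1$,
$$M(r)\le C_0(s/r)^aM(s),\qquad q(s)\le C_0(r/s)^bq(r),\qquad k(r)\le C_0(s/r)^2k(s).$$

**(L)** The dissipation is
$$\mathcal Lf(x)=\tfrac12\int\big(2f(x)-f(x+z)-f(x-z)\big)\,\mu(dz).$$
Here $\mu$ is a symmetric nonnegative measure, $\int\min(1,|z|^2)\,d\mu<\infty$, and $\mu(dz)\ge k(|z|)|z|^{-2}dz$ on $|z|\le1$.

**(T)** The operator $Tf(x)=(2\pi)^{-2}\int e^{ix\cdot\xi}p(x,\xi)\hat f(\xi)\,d\xi$ maps real functions to real divergence-free fields, and
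$$|\nabla_x^i\nabla_\xi^jp(x,\xi)|\le C_{ij}\,m(|\xi|)\,|\xi|^{i-j}\qquad(i,j\ge0,\ \xi\ne0).$$

Condition (T) holds for $\nabla^\perp\Lambda^{-1}m(\Lambda)$ whenever $m$ satisfies the Hörmander–Mikhlin condition. Write $H^\infty=\bigcap_nH^n$. A *smooth solution* is one that is $C^1$ in time with values in every $H^n$.

### Results

**Theorem 1.** *Assume (H), (L), (T) and*
$$\int_0^1\frac{k(r)}{m(1/r)}\,dr=\infty. \tag{O}$$

1. *Every $\theta_0\in H^\infty$ gives a unique global smooth solution of (1).*
2. *There are constants $C_1$ and $r_*\in(0,1)$, independent of $\theta_0$, with the following property. If $A>0$, $\|\theta_0\|_\infty\le A$, and*
$$0<R<r\le r_*,\qquad \int_R^rq(s)\,ds\ge C_1A,$$
*then $\|\nabla\theta(t)\|_\infty\le q(R)$ for $t\ge C_1/k(r)$. If also $r\|\nabla\theta_0\|_\infty\le A$, this bound holds for all $t\ge0$.*
3. *For every $\theta_0\in L^2$ there is a smooth solution on $(0,\infty)$ with $\theta(t)\to\theta_0$ in $L^2$ as $t\downarrow0$.*

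The converse requires that $k$ also bound the dissipation from above:
$$\int\min(1,|z|^2/r^2)\,\mu(dz)\le C_0k(r),\qquad 0<r\le1. \tag{U}$$

**Theorem 2.** *Let $m$ satisfy the first inequality in (H). There exist a bounded, self-adjoint, nonnegative operator $\mathcal G$ on $L^2$, a function $f_*\in C_c^\infty$ with $\|f_*\|_\infty=1$, and $R_0\in(0,1)$, all depending only on $m$, such that $T=\nabla^\perp\mathcal G$ satisfies (T) and the following holds.*

*For any $k,\mathcal L$ satisfying (H), (L), (U), there is $c_*>0$ such that the smooth solution with datum $Af_*$ and lifespan $t_*$ satisfies*
$$\sup_{t<t_*,\ t\le1/A}\|\nabla\theta(t)\|_\infty\ge\frac A{2R}\qquad\text{whenever }0<R<R_0\text{ and }\int_R^{R_0}q\le c_*A.$$
*In particular, if (O) fails, then $t_*\le1/A$ for all large $A$.*

Thus, under (H), (L), (U), **global regularity holds for every velocity law in the class (T) if and only if (O) holds.**

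**Corollary 3.** *Equation (1)–(2) is globally regular for $\alpha_1+\alpha_2\le1$. With $A=1+\|\theta_0\|_\infty$ and $\ell=\log(e+\|\nabla\theta_0\|_\infty)$,*
$$\sup_{t\ge0}\log\|\nabla\theta(t)\|_\infty\le\begin{cases}C\big(\ell+A^{1/(1-\alpha)}\big),&\alpha<1,\\ \ell\,e^{CA},&\alpha=1.\end{cases} \tag{3}$$
*These bounds hold for every $T$ in the corresponding class (T). In that class their growth in $A$ is optimal, up to the value of $C$.*

### What is new

Theorem 1 strictly contains Main Theorem 1 of [C]. The standing assumptions there imply (H), (L), (T). That theorem also assumes a modulus $\omega$ with $\omega(0)=0$ and $\omega'/\omega=o(q)$, which forces (O). To my knowledge, the following are new.

* The criterion (O) when both terms are modified. It gives the segment $\alpha_1+\alpha_2=1$ between the known corners and allows further iterated-logarithmic losses.
* Its extension to dissipation kernels with only a lower bound, and to velocities of positive order. For example, it covers $u=\nabla^\perp\Lambda^{\beta-2}\log^{\alpha_2}(10+\Lambda)\theta$ with $k(r)=r^{-\beta}\log^{-\alpha_1}(10+1/r)$, for $1\le\beta<2$ and $\alpha\le1$.
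* Smoothing from $L^2$ data throughout this range.
* The endpoint amplitude exponent $1/(1-\alpha)$ in the mixed case. This comparison concerns the amplitude: (3) is polynomial in $\|\nabla\theta_0\|_\infty$, whereas [C] states a linear prefactor.
* Optimality for incompressible velocities. With $m=1$, Theorem 2 gives one Hamiltonian law of order zero that is globally regular for $\mathcal L=\Lambda$ and blows up for every $\mathcal L=\Lambda^\gamma$, $0<\gamma<1$.

For $\alpha=0$, scaling and (3) give $\|\nabla\theta(t)\|_\infty\le C\|\nabla\theta_0\|_\infty e^{C\|\theta_0\|_\infty}$. This is the bound left open in a remark of [C], but it can also be extracted from the modulus in [DKSV].

The operator $\mathcal G$ is not translation invariant. Theorem 2 therefore does not decide whether the particular law (2) blows up for $\alpha>1$. It shows that a regularity proof there must use more than incompressibility, Hamiltonian structure and the bounds (T).

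**Sources of the ideas.** The breakthrough argument is from [KNV]. Absorbing the velocity into the dissipation, and using time-dependent moduli, go back to Kiselev [K]. The choice of the modulus follows [DKSV]. The lower bound on the dissipation adapts Constantin–Vicol [CoV]. In Theorem 2, driving each scale by the scalar at a larger scale is an idea from Tao's inviscid constructions [T]. The compressing flow and moving barrier are inspired by [SVZ] and [KRYZ].

## 2. Preliminaries and local theory

In Sections 2–4, constants depend only on the data in (H), (L), (T) and on orders of differentiation. Set $\sigma=1-b$.

Replace $q$ by $\tilde q(r)=r^{-b}\inf_{s\le r}s^bq(s)$, and $k$ by $M\tilde q$. Since $q/C_0\le\tilde q\le q$, this only changes constants. We may thus assume in these sections that
$$r^bq(r)\ \text{ and }\ r^bk(r)\ \text{ are nonincreasing.} \tag{4}$$
Since $1\le M\le M(1)$ on $[1,\infty)$, the first inequality in (H) extends to all $0<r\le s<\infty$.

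### Kernel bounds

Choose a radial $\chi\in C_c^\infty(\{1/2<|\xi|<2\})$ with $\int_0^\infty\chi(s\xi)\frac{ds}s=1$. Then $T=\int_0^\infty T_s\frac{ds}s$, where $T_s$ has symbol $p(x,\xi)\chi(s\xi)$.

Put $w_s(z)=s^{-2}(1+|z|/s)^{-10}$. Integration by parts in $\xi$ shows that the kernel of $T_s$ satisfies $|\nabla_x^nK_s(x,y)|\lesssim M(s)s^{-n}w_s(y-x)$. Also $\int K_s(x,y)\,dy=0$. Hence, for any constant $c$,
$$|\nabla^nT_sf(x)|\lesssim M(s)s^{-n}\int|f(x+z)-c|\,w_s(z)\,dz. \tag{5}$$
Writing $\hat f=-i|\xi|^{-2}\xi\cdot\widehat{\nabla f}$, we obtain in the same way
$$|\nabla T_sf(x)|\lesssim M(s)\int|\nabla f(x+z)-\nabla f(x)|\,w_s(z)\,dz. \tag{6}$$
Splitting the next integral at $s=|z|$ and using (H) gives
$$\int_0^\rho M(s)w_s(z)\frac{ds}s\lesssim\frac{M(|z|)}{|z|^2}\min\Big(1,\frac\rho{|z|}\Big)^7. \tag{7}$$

### Local theory

We use the usual minimum principle. If $w$ is $C^1$ in time with values in every $H^n$ and $(\partial_t+u\cdot\nabla+\mathcal L)w\ge-g(t)$ with $g\ge0$, then $\inf w(t)\ge\inf w(0)-\int_0^tg$. Indeed, a negative infimum is attained, and there $\nabla w=0$ and $\mathcal Lw\le0$. In particular, $\|\theta(t)\|_\infty\le\|\theta_0\|_\infty$.

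**Lemma 4.** *Assume (H), (L), (T). Each $\theta_0\in H^\infty$ has a unique maximal smooth solution on an interval $[0,t_*)$. If $t_*<\infty$, then $\sup_{t<t_*}\|\nabla\theta(t)\|_\infty=\infty$.*

*Proof.* The symbol of $\mathcal L$ is $P(\xi)=\int(1-\cos z\cdot\xi)\,d\mu\lesssim1+|\xi|^2$. Restricting the integral to $|z|\le1/|\xi|$ gives, for $|\xi|\ge1$,
$$P(\xi)\gtrsim k(1/|\xi|)\gtrsim|\xi|^bm(|\xi|)\gtrsim|\xi|^{b-a}m(|\xi|)^2. \tag{8}$$

Let $\Delta_j$, $j\ge0$, be inhomogeneous Littlewood–Paley projections. By (5),
$$\|\nabla^nT\Delta_lf\|_\nu\lesssim2^{ln}m(2^l)\|\Delta_lf\|_\nu\qquad(\nu=2,\infty;\ (n,l)\ne(0,0)).$$
The Fourier formula for $T$ gives $\|T\Delta_0f\|_\infty\lesssim\|f\|_2$. By (8) and Cauchy–Schwarz,
$$\|Tf\|_{L^2+L^\infty}\lesssim\|(1+\mathcal L)^{1/2}f\|_2. \tag{9}$$
Bernstein's inequality also gives, for $j,N\ge1$,
$$\|\Delta_jTf\|_\nu\lesssim_N\sum_l\min(1,2^{(l-j)N})\,2^{la}\|\Delta_lf\|_\nu.$$
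With $\mathcal B=1+\|\theta\|_{W^{1,\infty}}$, these estimates imply
$$\sum_{l\le j}\|\nabla\Delta_lu\|_\infty\lesssim2^{ja}\mathcal B,\qquad \sum_{j\ge1}2^{2j\tau}\|\Delta_ju\|_2^2\lesssim\|\theta\|^2_{H^{\tau+a}}\quad(\tau>0).$$

For each $j$, put $v=\sum_{l\le\max(j-4,0)}\Delta_lu$. Since $\operatorname{div}v=0$,
$$\langle\Delta_j(u\cdot\nabla\theta),\Delta_j\theta\rangle=\big\langle[\Delta_j,v\cdot\nabla]\theta+\Delta_j((u-v)\cdot\nabla\theta),\ \Delta_j\theta\big\rangle.$$
The elementary bound $\|[\Delta_j,v]g\|_2\lesssim2^{-j}\|\nabla v\|_\infty\|g\|_2$ and the frequency supports bound this in absolute value by
$$C\mathcal B\Big(2^{ja}\sum_{|l-j|\le C}\|\Delta_l\theta\|_2+\sum_{l\ge\max(j-3,1)}\|\Delta_lu\|_2\Big)\|\Delta_j\theta\|_2.$$
For $n\ge1$, the sum over $j$ with weights $2^{2jn}$ is at most $C_n\mathcal B\|\theta\|^2_{H^{n+a/2}}$; here we take $\tau=n-a/2$. Let $E_n=\sum_j2^{2jn}\|\Delta_j\theta\|_2^2$. Since $a<b$, (8) and interpolation yield
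$$E_n'+c_n\|\theta\|^2_{H^{n+b/2}}\le C_n\mathcal B^{b/(b-a)}E_n. \tag{10}$$

Suppose two functions $\theta,\tilde\theta$ solve (1) up to errors whose difference is $F$. By (9), $g=\theta-\tilde\theta$ satisfies
$$\frac d{dt}\|g\|_2^2\lesssim\big(1+\|\nabla\theta\|^2_{L^2\cap L^\infty}\big)\|g\|_2^2+\|F\|_2^2. \tag{11}$$
This proves uniqueness.

For existence, project the equation and the datum onto $|\xi|\le N$. The resulting ODE in $L^2$ obeys (10). Since $\mathcal B\lesssim1+E_3^{1/2}$, all $E_n$ are bounded uniformly in $N$ on an interval depending only on $\|\theta_0\|_{H^3}$. The projection errors are $O(1/N)$ in $L^2$. By (11) and interpolation, the approximations converge in every $H^n$. The continuation criterion follows from (10). ∎

## 3. Dissipation controls velocity at a contact point

The next lemma has no logarithmic loss, which is why the endpoint can be reached. In part (a), the small scales of the velocity are controlled at each of the two points separately. Thus $T$ need not be a convolution.

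**Lemma 5.** *There is $r_*\in(0,1)$ with the following property. Let $f\in H^\infty$, $0<\rho\le r_*$ and $\Theta>0$, and suppose*
$$|f(x')-f(y')|\le\Theta\max(1,|x'-y'|/\rho)^\sigma\qquad\text{for all }x',y'. \tag{12}$$

*(a) If $|x-y|\le\rho$ and $f(x)-f(y)=\Theta$, then $D=\mathcal Lf(x)-\mathcal Lf(y)$ satisfies*
$$D\gtrsim k(\rho)\Theta,\qquad |Tf(x)-Tf(y)|\lesssim D/q(\rho).$$

*(b) If $|e|=1$ and $\partial_ef(x)=\|\nabla f\|_\infty=B=\Theta/\rho$, then $D=\mathcal L\partial_ef(x)$ satisfies*
$$D\gtrsim k(\rho)B,\qquad |\nabla Tf(x)|\lesssim D/q(\rho).$$

*Proof.* Let $\eta\ge0$ be an even mollifier supported in the unit ball. By (12),
$$\|\nabla(f*\eta_{N\rho})\|_\infty\le CN^{\sigma-1}\Theta/\rho.$$
Fix $N>1$ so that the right side is at most $\Theta/(2\rho)$, and put $r_*=1/N$.

In case (a) let $W(z)=\Theta-f(x+z)+f(y+z)$. In case (b) let $W(z)=B-\partial_ef(x+z)$. In both cases $W\ge0$, and
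$$D=\int W\,d\mu\ge\int_{|z|\le1}W(z)\frac{k(|z|)}{|z|^2}\,dz\gtrsim k(N\rho)\int W\eta_{N\rho}\,dz. \tag{13}$$
The last integral is at least $\Theta/2$ in case (a), and at least $B/2$ in case (b). Since $k(N\rho)\gtrsim k(\rho)$, both lower bounds follow.

For the large scales of the velocity, (5) and (12) give
$$\int_\rho^\infty\|\nabla T_sf\|_\infty\frac{ds}s\lesssim\Theta\int_\rho^\infty M(s)\Big(\frac s\rho\Big)^\sigma\frac{ds}{s^2}\lesssim\frac{\Theta M(\rho)}\rho. \tag{14}$$

*Small scales in (a).* Put $X=f(x+z)-f(x)$ and $Y=f(y)-f(y+z)$. Applying (12) to the pairs $(x+z,y)$ and $(x,y+z)$ gives $X,Y\le\Theta|z|/\rho$. Since $X+Y=-W$,
$$|X|+|Y|=W+2X_++2Y_+\le W+4\Theta|z|/\rho.$$
For $|z|>\rho$, (12) gives directly $|X|+|Y|\le2\Theta|z|/\rho$. Hence, by (5) and (7),
$$\int_0^\rho\big(|T_sf(x)|+|T_sf(y)|\big)\frac{ds}s\lesssim\int_{|z|\le\rho}W\frac{M(|z|)}{|z|^2}\,dz+\frac\Theta\rho\int_0^\rho M(s)\,ds.$$
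The first term is at most $D/q(\rho)$, by (13) and the monotonicity of $q$. The second is $O(\Theta M(\rho))$, and so is the contribution of (14) to $Tf(x)-Tf(y)$. Finally, $\Theta M(\rho)\lesssim D/q(\rho)$ by the lower bound on $D$.

*Small scales in (b).* Since $\nabla f(x)=Be$ and $|\nabla f|\le B$,
$$|\nabla f(x+z)-\nabla f(x)|^2\le2BW(z).$$
By (6), (7), (13) and Cauchy–Schwarz,
$$\int_0^\rho|\nabla T_sf(x)|\frac{ds}s\lesssim\sqrt{BD}\,\Big(\int_0^\rho\frac{M(s)}{q(s)}\frac{ds}s\Big)^{1/2}+BM(\rho).$$
For $s\le\rho$ we have $M(s)/q(s)\lesssim(s/\rho)^{b-a}M(\rho)/q(\rho)$. Also $BM(\rho)\lesssim D/q(\rho)$. Thus both terms, and (14), are $O(D/q(\rho))$. ∎

## 4. Proof of Theorem 1

Let $\gamma\in(0,\sigma)$ be a small constant, fixed below, and require $C_1\ge3/\gamma$. Let $A,R,r$ be as in part 2. Define
$$\Omega(s)=\gamma\int_0^{\min(s,r)}\min\{q(\tau),\,q(R)(R/\tau)^b\}\,d\tau,\qquad B_*=\frac{\gamma q(R)}\sigma\le q(R).$$
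By (4), $s^b\Omega'(s)$ is nonincreasing and $\Omega'=\gamma q$ on $(R,r)$. Therefore $\Omega$ is concave, and
$$\Omega'\le\gamma q\ \text{ on }(0,r),\qquad s\Omega'(s)\le\sigma\Omega(s),\qquad\Omega(s)\le B_*R^bs^\sigma,\qquad\Omega(r)\ge3A. \tag{15}$$
In particular, $\Omega(s)/s^\sigma$ is nonincreasing.

### Step 1: propagation of the modulus

Let $\rho:[0,\infty)\to(0,r]$ be continuous and piecewise $C^1$, with $0\le-\rho'\le\gamma\rho k(\rho)$. We claim that
$$\theta(x,t)-\theta(y,t)<\Omega\big(\max(|x-y|,\rho(t))\big)\qquad\text{for all }x,y \tag{16}$$
holds for all $t<t_*$ if it holds at $t=0$.

A violation requires $|x-y|<r$, because $\Omega(r)>2A$. On compact time intervals the right side has a positive lower bound, while $\theta$ vanishes uniformly at spatial infinity. So if (16) fails, there is a first time $t>0$ at which equality holds for some pair $x,y$. At that time the non-strict inequality holds everywhere.

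Put $s=\max(|x-y|,\rho(t))$ and $\Theta=\Omega(s)\le2A$. Then $s<r$, and Lemma 5(a) applies at scale $s$.

The function $z\mapsto\theta(x+z)-\theta(y+z)$ is maximal at $0$, so $\nabla\theta(x)=\nabla\theta(y)$. Moreover $\theta(x+z)-\theta(x)\le\Omega(s+|z|)-\Omega(s)$, so $|\nabla\theta(x)|\le\gamma q(s)$. For small $\gamma$ we obtain
$$\partial_t\big(\theta(x)-\theta(y)\big)\le\gamma q(s)|u(x)-u(y)|-D\le-\tfrac12D\le-ck(s)\Theta,$$
where $c$ is independent of $\gamma$.

The left time derivative of the right side of (16) is either $0$ or $\Omega'(s)\rho'(t-)$ with $s=\rho(t)$. By (15) it is at least $-\gamma k(s)\Theta$. If $\gamma<c$, this contradicts first contact. The claim follows.

We apply it in two ways.

* Suppose $r\|\nabla\theta_0\|_\infty\le A$. Concavity gives $\Omega(s)\ge3A\min(1,s/r)$. So (16) holds initially with $\rho\equiv\varepsilon$, for any $\varepsilon\in(0,r)$. Put $t_0=0$.
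* In general, take $\rho(0)=r$, solve $\rho'=-\gamma\rho k(\rho)$ until $\rho=\varepsilon$, and then keep $\rho$ constant. By (4), this takes time at most $t_0=1/(\gamma bk(r))$.

Letting $\varepsilon\to0$ gives, in both cases,
$$|\theta(x,t)-\theta(y,t)|\le B_*R^b|x-y|^\sigma\qquad(t_0\le t<t_*). \tag{17}$$

### Step 2: the gradient

The function $B(t)=\|\nabla\theta(t)\|_\infty$ is locally Lipschitz. Let $t>t_0$ be a point of differentiability with $B\ge B_*$. Choose $x$ and a unit vector $e$ with $\partial_e\theta(x,t)=B$. Put
$$\rho=R(B_*/B)^{1/b}\le R.$$
Then (17) implies (12) with $\Theta=B\rho$. By (4), $q(\rho)\ge\sigma B/\gamma$ and $k(\rho)\ge k(r)B/B_*$. Since $\nabla\partial_e\theta(x,t)=0$, Lemma 5(b) gives, for small $\gamma$,
$$B'=\partial_t\partial_e\theta(x,t)\le B|\nabla u(x)|-D\le\Big(\frac{C\gamma}\sigma-1\Big)D\le-c\,k(r)\frac{B^2}{B_*}.$$
Hence $B(t)\le\max(B(t_0),B_*)$ for $t\ge t_0$, and $B(t)\le B_*$ for $t\ge t_0+1/(ck(r))$.

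If $r\|\nabla\theta_0\|_\infty\le A$, then $B(0)\le A/r\le B_*$, because $3A\le\gamma rq(R)$. Thus $B\le B_*$ on $[0,t_*)$, and $t_*=\infty$ by Lemma 4.

For any $\theta_0\in H^\infty$ we can choose such an $r$, and (O) then supplies $R$. This proves part 1. Taking $C_1\ge1/(\gamma b)+1/c$ completes part 2.

### Step 3: data in $L^2$

We first apply Nash's argument to a smooth solution. Fix $t\le1$ and solve the linear dual equation
$$\partial_\tau g-u(t-\tau)\cdot\nabla g+\mathcal Lg=0,\qquad g(0)\in C_c^\infty,\quad\|g(0)\|_1=1.$$
Its drift is divergence free and bounded with all spatial derivatives. Duality with the maximum principle gives $\|g(\tau)\|_1\le1$.

Splitting into low and high frequencies gives $\|g\|_2^{2+b}\lesssim\|g\|_1^b\|g\|^2_{H^{b/2}}$. By (8), $y=\|g\|_2^2$ satisfies $y'\le2y-cy^{1+b/2}$, so $\|g(t)\|_2\lesssim t^{-1/b}$. Since $\langle\theta(t),g(0)\rangle=\langle\theta_0,g(t)\rangle$,
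$$\|\theta(t)\|_\infty\lesssim t^{-1/b}\|\theta_0\|_2\qquad(0<t\le1). \tag{18}$$

Now approximate $\theta_0\in L^2$ by $H^\infty$ data of no larger $L^2$ norm, and fix $\delta\in(0,1)$. By (18), the solutions are uniformly bounded at time $\delta$. Part 2, with $C_1/k(r)\le\delta$, bounds their gradients uniformly on $[2\delta,\infty)$.

On that interval, (10) and interpolation with $L^2$ give $E_n'\le CE_n-cE_n^{1+b/(2n)}$, uniformly in the approximation. So all Sobolev norms of the solutions and their first time derivatives are uniformly bounded on $[3\delta,\infty)$.

A subsequence therefore converges weakly in every $H^n$ at every $t>0$. The values of $f$, $\nabla f$, $Tf$ and $\mathcal Lf$ at a point are continuous linear functionals on $H^4$. By dominated convergence in the time-integrated equation, the limit is a smooth solution on $(0,\infty)$.

Finally, the energy identity and (9) bound the approximate velocities in $L^2(0,1;L^2+L^\infty)$. Testing the equation gives, in the limit,
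$$|\langle\theta(t)-\theta_0,\varphi\rangle|\le C_{\varphi,\theta_0}\sqrt t\qquad(\varphi\in C_c^\infty,\ t\le1).$$
Together with $\|\theta(t)\|_2\le\|\theta_0\|_2$, this gives strong convergence to $\theta_0$. ∎

## 5. Proof of Theorem 2

We build a flow that moves inward along the four coordinate half-axes. It carries positive values of $\theta$ along one axis and negative values along the other. Until the dissipation enters, all constants depend only on $m$.

Let $\omega$ denote the polar angle, and let $\nabla^\perp=(-\partial_2,\partial_1)$. For $i=0,1,2,3$, let $\Gamma_i$ be the sector $|\omega-i\pi/2|\le\pi/24$. The model stream function is
$$\psi_0(x)=\frac{\operatorname{Im}(x_1+\mathrm ix_2)^4}{1+|x|^4}=h(|x|)\sin4\omega,\qquad h(r)=\frac{r^4}{1+r^4}.$$
It is invariant under rotation by $\pi/2$. The radial and angular components of $\nabla^\perp\psi_0$ are
$$-\frac{4h(|x|)}{|x|}\cos4\omega\qquad\text{and}\qquad h'(|x|)\sin4\omega. \tag{19}$$

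### Step 1: approximation

Fix $\kappa\in(a,1)$ and define
$$\varpi(r)=\min(r,1/r)^\kappa,\qquad[\psi]=\sup_{x\ne0}\frac{|\nabla\psi(x)|}{\varpi(|x|)}.$$
This is a continuous seminorm on even Schwartz functions. For $N\ge1$ it satisfies $[\psi(\cdot/N)]\le N^{\kappa-1}[\psi]$. By (H),
$$\int_0^\infty M(s)\varpi(r/s)\frac{ds}s\lesssim M(r),\qquad\int_0^{r/N}M(s)\varpi(r/s)\frac{ds}s\lesssim N^{a-\kappa}M(r). \tag{20}$$

Let $\mathcal Z$ be the space of real even functions with Fourier transform in $C_c^\infty(\mathbb R^2\setminus\{0\})$.

*Claim.* Every real even $g\in C_c^\infty$ can be approximated by elements of $\mathcal Z$ in the seminorm $[\cdot]$. If $\int g=0$, it can also be approximated in $L^1$.

To see this, take a radial cutoff $\zeta\in C_c^\infty$ equal to $1$ near $0$. Define $g_n\in\mathcal Z$ by $\hat g_n=(\zeta(\xi/n)-\zeta(n\xi))\hat g$. The first term tends to $g$ in the Schwartz topology. The second is $n^{-2}G_n(\cdot/n)$, where $\hat G_n=\zeta\,\hat g(\cdot/n)\to\hat g(0)\zeta$ in the Schwartz topology. It tends to zero in $[\cdot]$, and also in $L^1$ if $\hat g(0)=0$. This proves the claim.

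Since $\psi_0$ is bounded and $|\nabla\psi_0|\lesssim\min(|x|,1/|x|)$, we have $[\psi_0]<\infty$ and $[\psi_0-\zeta(\cdot/n)\psi_0]\lesssim n^{\kappa-1}$. So $\psi_0$ can also be approximated by elements of $\mathcal Z$ in $[\cdot]$.

### Step 2: the operator

Fix an even $g\in C_c^\infty$ supported in $\bigcup_i\Gamma_i\cap\{2\le|x|\le3\}$, with
$$(-1)^ig\ge0\ \text{ on }\Gamma_i,\qquad\int g=0,\qquad\|g\|_1=1.$$
Choose $\psi_2\in\mathcal Z$ with $\|\psi_2-g\|_1\le1/8$.

Let $\varepsilon>0$ be small, to be fixed in Step 3. Choose $\psi_1\in\mathcal Z$ with $[\psi_1-\psi_0]\le\varepsilon$, and put
$$\lambda=1+8\|\psi_1\|_1,\qquad\psi=\psi_1+\lambda N^{-2}\psi_2(\cdot/N)\in\mathcal Z.$$
Take $N\ge2$ so large that $[\psi-\psi_0]\le2\varepsilon$ and $N^{a-\kappa}\le\varepsilon$. The second summand of $\psi$ creates almost no velocity, but it will dominate the pairing with $\theta$.

Define
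$$c_s(f)=\int f(sy)\psi(y)\,dy,\qquad\mathcal Gf(x)=\int_0^1M(s)\,c_s(f)\,\psi(x/s)\,ds.$$
Then $\|\mathcal G\|_{L^2\to L^2}\le\|\psi\|_2^2\int_0^1M<\infty$, and
$$\langle\mathcal Gf_1,f_2\rangle=\int_0^1M(s)s^2c_s(f_1)c_s(f_2)\,ds.$$
So $\mathcal G$ is self-adjoint and nonnegative. The symbol of $T=\nabla^\perp\mathcal G$ is
$$p(x,\xi)=\int_0^1M(s)\,\Phi(x/s,s\xi)\frac{ds}s,\qquad\Phi(X,\Xi)=e^{-\mathrm iX\cdot\Xi}\,\hat\psi(\Xi)\,\nabla^\perp\psi(X).$$
All derivatives of $\Phi$ are bounded, and $\Phi$ vanishes unless $\Xi$ lies in a fixed annulus. Only $s\asymp1/|\xi|$ contributes, so (T) holds.

### Step 3: the velocity

For $0<R\le1/2$, let $S_i(R)=\Gamma_i\cap\{2R\le|x|\le3N\}$. Suppose
$$|f|\le A,\qquad(-1)^if\ge A/2\ \text{ on }S_i(R)\quad(i=0,\dots,3). \tag{21}$$
We have
$$c_s(f)=\int f(sy)\psi_1(y)\,dy+\lambda\int f(sNy)\psi_2(y)\,dy.$$
Thus $|c_s(f)|\le2\lambda A$ for all $s$. For $R/N\le s\le1$, the set $sN\operatorname{supp}g$ lies in $\bigcup_iS_i(R)$. Hence, for these $s$,
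$$c_s(f)\ge\lambda A\big(-\tfrac18+\tfrac12-\tfrac18\big)=\lambda A/4.$$

By (20), for $R\le|x|\le1$ the velocity $u=Tf$ satisfies
$$u(x)=\int_{R/N}^1M(s)\,c_s(f)\,(\nabla^\perp\psi_0)(x/s)\frac{ds}s+O\big(\varepsilon\lambda AM(|x|)\big).$$
The implied constant is independent of $\varepsilon$, $\lambda$ and $N$.

By (19), the radial component of the integrand is negative when $|\omega|\le\pi/12$. Its angular component has the sign of $\omega$ when $\pi/24\le|\omega|\le\pi/12$. In each case, the range $|x|/2\le s\le|x|$ alone contributes at least $c\lambda AM(|x|)$ in absolute value, with $c>0$ absolute.

Fix $\varepsilon$ so that the error is less than half of this. Then there is $c_2>0$ such that, for $R\le|x|\le1$,
$$u_{\rm rad}\le-c_2AM(|x|)\ \text{ if }|\omega|\le\tfrac\pi{12},\qquad\omega\,u_{\rm ang}\ge0\ \text{ if }\tfrac\pi{24}\le|\omega|\le\tfrac\pi{12}. \tag{22}$$
The same holds around the other three half-axes. For $|x|\ge1$, (20) gives $|u|\le CA$.

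### Step 4: the barrier

Choose smooth functions $F,G$ with values in $[0,1]$ as follows.

* $F$ is nondecreasing, $F=0$ on $[0,1]$, and $F=1$ on $[2,\infty)$.
* $G$ is even and nonincreasing in $|\omega|$, with $G=1$ for $|\omega|\le\pi/24$ and $G=0$ for $|\omega|\ge\pi/12$.

With angles taken modulo $2\pi$, put
$$Q_{R,i}(x)=F(|x|/R)\,G(\omega-i\pi/2)\,\big(1-F(|x|/(3N))\big).$$
These four functions have disjoint supports, and $Q_{R,i}=1$ on $S_i(R)$. Since $\|\nabla^2Q_{R,i}\|_\infty\lesssim R^{-2}$, (U) gives $|\mathcal LQ_{R,i}|\le C_4k(R)$.

Choose $c_3>0$ with $2c_3M(R)\le c_2M(2R)$ for all $R$. Let
$$R'=-c_3AM(R),\qquad R(0)=R_0\le1/2,$$
for as long as $R>0$. Suppose $\theta(t)$ satisfies (21) with $R=R(t)$. On $|x|\le1$, (22) gives
$$(\partial_t+u\cdot\nabla)Q_{R,0}=\frac{F'G}R\Big(u_{\rm rad}+c_3AM(R)\frac{|x|}R\Big)+\frac{FG'}{|x|}u_{\rm ang}\le0,$$
because $R\le|x|\le2R$ where $F'\ne0$. On $|x|\ge1$, the left side is at most $C_3A$, with $C_3$ depending only on $m$. The other sectors are identical, so
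$$(\partial_t+u\cdot\nabla+\mathcal L)Q_{R,i}\le C_3A+C_4k(R). \tag{23}$$

Now set
$$R_0=\min\Big(\frac12,\,c_3,\,\frac{c_3}{16C_3}\Big),\qquad c_*=\frac{c_3}{16C_4},\qquad f_*=\sum_{i=0}^3(-1)^iQ_{R_0,i},$$
and take $\theta_0=Af_*$. Initially $(-1)^i\theta/A-2Q_{R,i}\ge-1$. As long as (21) holds, (23) and the minimum principle give
$$(-1)^i\theta/A-2Q_{R(t),i}\ge-1-2\delta(t),$$
where, using $M\ge1$,
$$\delta(t)=\int_0^t\big(C_3A+C_4k(R)\big)\,dt'\le\frac{C_3R_0}{c_3}+\frac{C_4}{c_3A}\int_{R(t)}^{R_0}q(s)\,ds.$$

If $\int_{R(t)}^{R_0}q\le c_*A$, then $\delta(t)\le1/8$. Therefore
$$(-1)^i\theta(t)\ge3A/4\qquad\text{on }S_i(R(t)). \tag{24}$$
This strictly improves the second condition in (21), and the first always holds. By continuity, (24) persists as long as $t<t_*$, $R(t)>0$ and $\int_{R(t)}^{R_0}q\le c_*A$.

At such times, the values of $\theta$ at $(2R,0)$ and $(0,2R)$ differ by at least $3A/2$. Hence $\|\nabla\theta(t)\|_\infty\ge A/(2R(t))$.

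The function $R(t)$ reaches any prescribed value in $(0,R_0)$ before time $R_0/(c_3A)\le1/A$. If the solution ceases to exist by then, its gradient is unbounded by Lemma 4. This proves the lower bound in Theorem 2.

If $\int_0^{R_0}q\le c_*A$, the lower bound holds for every $R\in(0,R_0)$, so $t_*\le1/A$. ∎

## 6. Proof of Corollary 3

We first check (L) and (U) for the multiplier in (2). The case $\alpha_1=0$ is classical. For $0<\alpha_1\le1$, let $\phi(\tau)=\tau\log^{-\alpha_1}(10+\tau)$.

Complete Bernstein functions include $\tau^{\alpha_1}$ and $\log(10+\tau)$. The class is closed under composition and under $g\mapsto\tau/g(\tau)$ for $g\not\equiv0$ [SSV, Chapter 7]. So $\phi$ is a Bernstein function. Since $\phi(0)=0$ and $\phi(\tau)=o(\tau)$ at infinity,
$$\phi(\tau)=\int_0^\infty(1-e^{-t\tau})\,n(dt)$$
for a nonnegative measure $n$. By the Poisson kernel formula, $\phi(\Lambda)$ has Lévy density
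$$J(z)=\frac1{2\pi}\int_0^\infty\frac{t\,n(dt)}{(t^2+|z|^2)^{3/2}}.$$
The inequalities
$$r^{-3}te^{-3t/r}\le t(t^2+r^2)^{-3/2}\le2r^{-2}(1-e^{-t/r})$$
give $|z|^{-3}\phi'(3/|z|)\lesssim J(z)\lesssim|z|^{-2}\phi(1/|z|)$. Also $\phi'(\tau)\ge\frac12\log^{-\alpha_1}(10+\tau)$. Thus (H), (L), (T), (U) hold with
$$k(r)=c\,r^{-1}\log^{-\alpha_1}(10+1/r),\qquad m(\tau)=\log^{\alpha_2}(10+\tau).$$

For $s\le1/e$ we have $q(s)\asymp s^{-1}\log^{-\alpha}(1/s)$. So (O) holds exactly when $\alpha\le1$. Apply Theorem 1 with $r=r_*e^{-\ell}$, and define $R$ by
$$\log^{1-\alpha}\frac1R=\log^{1-\alpha}\frac1r+CA\quad(\alpha<1),\qquad\log\frac1R=e^{CA}\log\frac1r\quad(\alpha=1),$$
with $C$ large. Since $q(R)\lesssim1/R$, this gives (3).

For optimality, take the operator of Theorem 2 and the data $Af_*$ with $A$ large, so that $\ell\asymp\log A$. Choose $R$ with $\int_R^{R_0}q=c_*A$. Then $\sup_t\log\|\nabla\theta(t)\|_\infty$ is at least $cA^{1/(1-\alpha)}$ if $\alpha<1$, and at least $e^{cA}$ if $\alpha=1$. ∎
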